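# A SHORT PROOF OF FOLIATION RIGIDITY IN $\mathrm{PSL}_4(\mathbb R)$-TEICHMÜLLER THEORY

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Nolte proved that the foliated component of the domain of discontinuity in $\mathbb{RP}^3$ of a $\mathrm{PSL}_4(\mathbb R)$-Hitchin representation has exactly two invariant foliations by properly embedded segments, and exactly one foliation by properly embedded convex planar domains. We give a short proof of this theorem. Its main step uses no dynamics: the leaves of any foliation by such segments end on a whole interval of tangent lines to the limit curve. We show this by rotating one leaf about an endpoint inside a generic plane.

Let $\Gamma$ be the fundamental group of a closed oriented surface of genus at least $2$, and let $\rho:\Gamma\to\mathrm{PSL}_4(\mathbb R)$ be Hitchin, with limit curve $\xi=(\xi^1,\xi^2,\xi^3)$. The tangent lines $\xi^2(x)$, $x\in\partial\Gamma$, sweep out a surface in $\mathbb{RP}^3$. Guichard and Wienhard [2] showed that one complementary component $\Omega=\Omega^1_\rho$ has an invariant foliation $\mathcal F_{\rm pcf}$ by convex planar domains, refined by an invariant foliation $\mathcal G_{\rm pcf}$ by chords of these domains.

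Nolte [5] found a second invariant foliation $\mathcal G_{\rm tcf}$, by segments of secant lines of $\xi^1$, and proved that the list is then complete. We reprove his result.

**Theorem A** (Exactly Two; Nolte [5, Thm. A]). *Let $\rho:\Gamma\to\mathrm{PSL}_4(\mathbb R)$ be Hitchin. The $\rho(\Gamma)$-invariant foliations of $\Omega$ by properly embedded projective line segments are exactly $\mathcal G_{\rm pcf}$ and $\mathcal G_{\rm tcf}$.*

*The only foliation of $\Omega$ by properly embedded convex domains in projective planes is $\mathcal F_{\rm pcf}$.*

The difficulty of the first assertion lies in a statement that does not involve invariance. For a foliation $\mathcal G$ of $\Omega$ by properly embedded segments, put
$$E(\mathcal G)=\{x\in\partial\Gamma \mid \text{some leaf of }\mathcal G\text{ has an endpoint on }\xi^2(x)\}.$$

**Theorem B** (Many Endpoints). *For every foliation $\mathcal G$ of $\Omega$ by properly embedded projective line segments, invariant or not, $E(\mathcal G)$ has nonempty interior.*

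**1.1. Remarks and Conventions.** We work in the full generality of [5]. Foliations are topological. A *segment* is a nonempty connected open proper subset of a projective line, so a once-punctured line is a segment with a single endpoint. A *closed segment* is a compact connected proper subset of a line. A planar domain is *convex* if any two of its points lie on a closed segment inside it; it need not lie in an affine chart. A segment or planar domain in $\Omega$ is *properly embedded* if it is closed in $\Omega$.

The paper [5] also describes all plane sections of $\partial\Omega$ and treats the second component of the domain of discontinuity. We neither use nor reprove those results.

**1.2. Context and Related Work.** The only earlier proof of Theorem A that we know is Nolte's. It rests on a detailed description of the plane sections, cusps and projections of $\partial\Omega$. Its main case uses the convergence action of $\Gamma$ to produce a leaf pointing into a cusp, and reaches a contradiction through a twelve-step analysis of the nearby leaves.

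We keep the following ideas from [5], and prove all that we use of them:

- the parametrization of $\Omega$ by secants [5, Prop. 3.7];
- a weak form of local convexity, and the resulting continuity of endpoints [5, Lemma 4.2, Prop. 5.3];
- iterating a group element on a leaf, followed by a density argument [5, Lemmas 5.4, 5.6];
- the observation that leaves ending on a fixed tangent line are sorted into the planes through that line [5, §5.1.3].

The new ingredients are Theorem B, which replaces the case analysis of [5, §5.1.3], and Proposition 4.2, which replaces the classification of plane sections. Counting the osculating planes through a point, as we do in §3, is a classical tool for convex curves; see [6] for the smooth setting.

**1.3. Outline, Sketch of the Main Step.** In §2 we state the results of Labourie, Guichard and Guichard–Wienhard that we use. In §3 we construct $\mathcal G_{\rm tcf}$. In §4 we prove one local fact about $\partial\Omega$ and the second assertion of Theorem A. In §5 we prove Theorem B and the first assertion.

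Suppose that $E(\mathcal G)$ has empty interior and that some leaf ends on $\xi^2(a)$, away from the curve $\xi^1$. Then all nearby leaves also end on $\xi^2(a)$. Endpoints of leaves can jump only at the curve $\xi^1$, and a generic plane through $\xi^2(a)$ contains no point of that curve, other than $\xi^1(a)$, at which a leaf ends. In such a plane we can therefore rotate a leaf about its other endpoint, and it remains a leaf. Eventually it becomes tangent to $\partial\Omega$ at that endpoint, which is impossible.

## 2. Notation and Background

**2.1. The Gromov Boundary.** Orient the circle $\partial\Gamma$. Write $\partial\Gamma^{(2)}$ for the space of ordered pairs of distinct points and $\partial\Gamma^{(3)+}$ for the space of positively oriented triples. Each $\gamma\neq e$ has a repelling fixed point $\gamma^-$ and an attracting fixed point $\gamma^+$.

The geodesic flow of a closed hyperbolic surface has dense periodic orbits and is topologically transitive [3, §5.4]. Thus the pairs $(\gamma^-,\gamma^+)$ are dense in $\partial\Gamma^{(2)}$, and every closed invariant proper subset of $\partial\Gamma^{(2)}$ is nowhere dense.

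**2.2. The Limit Curve.** We identify subspaces of $\mathbb R^4$ with their projectivizations and abbreviate $\xi^k(x)$ to $x^k$.

**Theorem 2.1** (Labourie [4], Guichard [1]). *There is a continuous $\rho$-equivariant map $x\mapsto(x^1,x^2,x^3)$ from $\partial\Gamma$ to the space of full flags of $\mathbb R^4$ with the following properties.*

1. (General Position) *If $x_1,\dots,x_j$ are distinct and $k_1+\dots+k_j\le4$, the sum $x_1^{k_1}+\dots+x_j^{k_j}$ is direct.*
2. (Osculation) *If distinct points $x,y$ both tend to $w$, then $x^1\oplus y^1\to w^2$ and $x^3\cap y^3\to w^2$.*
3. (Dynamics) *For $\gamma\neq e$, the element $\rho(\gamma)$ has real eigenvalues of four distinct moduli, and $(\gamma^+)^k$ is the sum of the eigenlines of the $k$ largest.*

The limit of intersections in (2) is the part due to Guichard.

We call the lines $x^2$ *rulings*, the planes $x^3$ *osculating planes*, and the lines $x^1\oplus y^1$ *secants*. Let $\Sigma$ be the union of the rulings, which are pairwise disjoint by General Position. The points $x^1$ are *singular*, and all other points of $\Sigma$ are *regular*. A plane contains at most three singular points.

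**2.3. The Guichard–Wienhard Domain.** Put $q(a,b)=a^2\cap b^3$ for $a\ne b$, and $q(a,a)=a^1$. The next theorem defines $\Omega$ and its first two foliations.

**Theorem 2.2** (Guichard–Wienhard [2, §4]).

1. *The map $q:\partial\Gamma\times\partial\Gamma\to\Sigma$ is a homeomorphism.*
2. *For each $b$, the curve $q(\cdot,b)$ bounds a properly and strictly convex $C^1$ domain $C_b\subset b^3$. Its tangent line at $q(a,b)$ is $a^3\cap b^3$ if $a\neq b$, and is $b^2$ if $a=b$.*
3. *The domains $C_b$ are pairwise disjoint, and their union $\Omega$ is a connected component of $\mathbb{RP}^3-\Sigma$.*
4. *There is a homeomorphism $\partial\Gamma^{(3)+}\to\Omega$ that sends the triples $(x,\cdot,z)$ onto the open chord $\mathcal G_{\rm p}(x,z)$ of $C_x$ from $x^1$ to $q(z,x)$, for each $(x,z)\in\partial\Gamma^{(2)}$.*

The leaves of $\mathcal F_{\rm pcf}$ are the domains $C_x$, and the leaves of $\mathcal G_{\rm pcf}$ are the chords $\mathcal G_{\rm p}(x,z)$. Both foliations are invariant and have properly embedded leaves. By (3), $\overline\Omega\subset\Omega\cup\Sigma$. By (1), the map $\Sigma\to\partial\Gamma$ sending each point of $a^2$ to $a$ is continuous; we call it the *ruling coordinate*.

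**Lemma 2.3** (Osculating Planes). *Let $a\in\partial\Gamma$.*

1. *$\Omega\cap a^3=C_a$ and $\Sigma\cap a^3=\partial C_a\cup a^2$.*
2. *No regular point of $a^2$ lies in $\overline{C_a}$.*
3. *Every point of $a^3-(C_a\cup\Sigma)$ lies on three distinct osculating planes.*

*Proof.* For $b\neq a$, the plane $a^3$ meets $b^3$ in a tangent line of $C_b$, so it misses $C_b$. It meets $b^2$ in the point $q(b,a)$. This gives (1). The line $a^2$ is tangent to the strictly convex domain $C_a$ at $a^1$, which gives (2). A point as in (3) lies on two tangent lines of $C_a$, neither of which is $a^2$. These lines are $a^3\cap b^3$ and $a^3\cap c^3$ with $a,b,c$ distinct. ∎

## 3. The Secant Foliation

**Proposition 3.1** (Secants). *The secant $x^1\oplus z^1$ meets $\Sigma$ only at $x^1$ and $z^1$, and its other points lie in $\Omega$. Each point of $\Omega$ lies on exactly one secant, and*
$$\tau:\partial\Gamma^{(3)+}\to\Omega,\qquad \tau(x,y,z)=(x^1\oplus z^1)\cap y^3$$
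*is a homeomorphism.*

*Proof.* Let $L=x^1\oplus z^1$. By General Position, $L\cap\Sigma=\{x^1,z^1\}$ and $L$ lies in no osculating plane. So $g(y)=L\cap y^3$ defines a continuous map $\partial\Gamma\to L$, which takes the value $x^1$ only at $x$ and the value $z^1$ only at $z$.

The map $g$ is locally injective at each $y\neq x,z$. Otherwise there are $y_n\neq y_n'$, both tending to $y$, with $g(y_n)=g(y_n')\in y_n^3\cap (y_n')^3$. Osculation then gives $g(y)\in y^2$, although $L$ misses $y^2$.

Each of the two arcs of $\partial\Gamma-\{x,z\}$ is mapped into an interval of $L-\{x^1,z^1\}$, so $g$ is injective on each arc. Hence, for $y\neq x,z$, the point $g(y)$ lies on at most two osculating planes. By Lemma 2.3(3), $g(y)\in C_y$. As the domains $C_y$ are disjoint, $g$ is injective, and so is a homeomorphism of circles. This proves the first sentence.

By General Position, distinct secants can meet only at a singular point. So $\tau(x,y,z)\in C_y$ determines both $y$ and $\{x,z\}$, and therefore determines the oriented triple. Thus $\tau$ is a continuous injection, and it is open by invariance of domain.

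By Osculation, the secants and rulings together form a compact family of lines. Their union is compact and meets $\Omega$ exactly in the image of $\tau$. This image is therefore open and closed in the connected set $\Omega$, so $\tau$ is onto. ∎

Let $\mathcal G_{\rm t}(x,z)$ be the image under $\tau$ of the triples $(x,\cdot,z)$. The two components of $(x^1\oplus z^1)\cap\Omega$ are $\mathcal G_{\rm t}(x,z)$ and $\mathcal G_{\rm t}(z,x)$. Since $\tau$ is an equivariant homeomorphism, these properly embedded segments are the leaves of an invariant foliation. This is $\mathcal G_{\rm tcf}$. It differs from $\mathcal G_{\rm pcf}$ because no secant lies in an osculating plane.

## 4. The Shape of the Domain

**4.1. Regular Points.** We need only one fact about the local shape of $\Sigma$.

**Lemma 4.1** (Crossing). *Let $m\in a^2$ be regular, and let $L\neq a^2$ be a line through $m$. On at least one side of $m$, all points of $L$ sufficiently close to $m$ lie outside $\overline\Omega$.*

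*Proof.* Write $m=q(a,b)$ with $a\neq b$, and work in an affine chart containing $\overline{C_b}$. Since $a^3\cap b^3$ is tangent to $C_b$ at $m$, the set $\overline{C_b}-\{m\}$ lies in an open half-space $H$ bounded by $a^3$.

Choose disjoint open intervals $I\ni a$ and $J\ni b$ with $q(I\times J)$ inside the chart. Let $x\in I-\{a\}$. For $y\in J$, the plane $a^3$ meets $\partial C_y$ only at $q(a,y)$, so the arc $q(\{x\}\times J)$ misses $a^3$. This arc contains $q(x,b)\in H$, so it lies in $H$. Hence $q(I\times J)\subset H\cup a^2$.

By Lemma 2.3(2), there is an open ball $U$ centered at $m$ that misses both $\overline{C_a}$ and $\Sigma-q(I\times J)$. The set $W=U-(H\cup a^2)$ is connected and misses $\Sigma$. It contains points of $a^3-C_a$, which are not in $\Omega$. So $W$ misses $\Omega\cup\Sigma$, and hence misses $\overline\Omega$. At least one of the two halves of $(L\cap U)-\{m\}$ lies in $W$. ∎

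**4.2. Convex Plane Sections.** The second assertion of Theorem A is immediate from the next proposition.

**Proposition 4.2** (Convex Sections). *Let $D\subset\Omega$ be a properly embedded convex domain in a projective plane $P$. Then $D=C_a$ for some $a$.*

*Proof.* The domain $D$ is open and closed in $P\cap\Omega$, so it is a component of $P-\Sigma$. For each $a$ with $a^2\not\subset P$, let $m_a$ be the point $a^2\cap P$.

**Step 1.** *Every $m_a$ lies in $\overline D$.*

Since rulings are disjoint, $P$ contains at most one of them. Let $P'$ be $P$ with this ruling, if any, removed. The map $a\mapsto m_a$ is a homeomorphism from a circle or an open interval onto the closed subset $\Sigma\cap P'$ of $P'$; its inverse is the ruling coordinate. By the Jordan–Schoenflies theorem this curve is locally flat. So its points that lie in $\overline D$ form an open and closed subset of it. This subset is nonempty, because $P'$ is connected and $D\neq P'$. It is therefore the whole curve.

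**Step 2.** *If $a^1\notin P$, then $D\cap a^3=\emptyset$.*

Suppose $p\in D\cap a^3$. Join $p$ by closed segments in $D$ to points tending to $m_a$. A subsequence converges to a closed segment from $p$ to $m_a$ inside $\overline\Omega\cap a^3\subset\overline{C_a}\cup a^2$. This segment meets $a^2$ only at $m_a$, so $m_a\in\overline{C_a}$. But $m_a$ is regular because $a^1\notin P$, and this contradicts Lemma 2.3(2).

Every point of $D$ lies on some osculating plane. By Step 2, $D$ is covered by the at most three planes $a^3$ with $a^1\in P$. Since $D$ is open in $P$, one of these planes is $P$. Then $D=C_a$ by Lemma 2.3(1). ∎

## 5. Rigidity of Foliations by Segments

Let $\mathcal G$ be a foliation of $\Omega$ by properly embedded segments, and write $E=E(\mathcal G)$. We do not assume invariance until §5.3.

**5.1. Limits and Endpoints of Leaves.** For $p\in\Omega$, let $L(p)$ be the line containing the leaf through $p$. That leaf is the component of $L(p)\cap\Omega$ containing $p$, and its endpoints lie in $\Sigma$. The map $L$ is continuous: in a foliation chart, $L(p)$ is spanned by two distinct points of the plaque through $p$ that vary continuously with $p$.

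**Lemma 5.1** (Limits). *Let $s_n$ be closed segments, each contained in the closure of a leaf. Suppose they converge to a closed segment $s$ that is not a point. Then $s\subset\overline\Omega$, and $L(p)$ is the line of $s$ for every $p\in s\cap\Omega$.*

*Proof.* The inclusion is clear. Write $p=\lim p_n$ with $p_n\in s_n$. For large $n$ we have $p_n\in\Omega$, so $L(p_n)$ is the line of $s_n$. Now use the continuity of $L$. ∎

**Lemma 5.2** (Stability). *Suppose $E$ has empty interior. If the leaf through $p_0$ has a regular endpoint on $a^2$, then so does the leaf through every point sufficiently near $p_0$.*

*Proof.* Orient the lines $L(p)$ continuously for $p$ near $p_0$, and let $f(p)$ be the forward endpoint of the leaf through $p$. Choose the orientation so that $f(p_0)$ is the given endpoint.

We claim that $f$ is continuous at each $p$ for which $f(p)$ is regular. Let $U$ be a neighborhood of $f(p)$. By Lemma 4.1 there are points $u,w\in L(p)$, just before and just after $f(p)$, such that
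$$[p,u]\subset\Omega,\qquad [u,w]\subset U,\qquad w\notin\overline\Omega,$$
where the closed segments are taken in the forward direction. These conditions are open. So for $p'$ near $p$ they also hold for suitable points $u',w'\in L(p')$, and then $f(p')\in[u',w']\subset U$. This proves the claim.

The regular points are open in $\Sigma$. Hence $f$ is continuous, with regular values, on a connected neighborhood $B$ of $p_0$. The ruling coordinate maps $f(B)$ onto a connected subset of $E$ containing $a$. Since $E$ has empty interior, this subset is $\{a\}$. ∎

**5.2. The Many Endpoints Theorem.**

*Proof of Theorem B.* Suppose that $E$ has empty interior.

**Case 1.** *Some leaf has a regular endpoint, say on $a^2$.*

**Step 1** (A Generic Plane). By Lemma 5.2, there is a nonempty open set $B\subset\Omega$ such that every leaf meeting $B$ has a regular endpoint on $a^2$. The planes through $a^2$ form a circle, and those that meet $B$ form a nonempty open subset of it.

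The map $z\mapsto a^2\oplus z^1$ from $\partial\Gamma-\{a\}$ to this circle is continuous, and is injective by General Position. So the image of $E-\{a\}$ has empty interior. Choose a plane $P\supset a^2$ that meets $B$ and is not in this image. Then
$$\text{no leaf has a singular endpoint in }P-a^2. \tag{$*$}$$

Let $\ell$ be the leaf through a point of $B\cap P$. It has a regular endpoint $m_0\in a^2$, so it lies in $P$. By Lemma 4.1, $\ell$ is not a once-punctured line. It therefore has a second endpoint $v$, which lies in $P-a^2$ and is regular by $(*)$. Say $v\in c^2$. Then $c\neq a$, and $P\cap c^2=\{v\}$ because $P$ contains at most one ruling.

**Step 2** (Rotation). Regard $P-a^2$ as an affine plane whose line at infinity is $a^2$. In it, $\ell$ is an open ray issuing from $v$. Choose a path $(m_t)_{t\in[0,1]}$ in $a^2-\{a^1\}$ from $m_0$ to $m_1=a^2\cap c^3$. Let $R_t$ be the continuous family of open rays from $v$ such that $R_0=\ell$ and $R_t$ has point at infinity $m_t$. Put
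$$T=\{t\in[0,1]\mid R_t\text{ is a leaf of }\mathcal G\}.$$

*The set $T$ is open.* Let $t\in T$, and choose points $p_s\in R_s$ depending continuously on $s$. Both endpoints of $R_t$ are regular. By Lemma 5.2, for $s$ near $t$ the leaf through $p_s$ has one endpoint on $a^2$ and the other on $c^2$. This leaf lies in $P$, since its line contains $p_s$ and meets $a^2$. So its endpoint on $c^2$ is $v$, and the leaf is $R_s$.

*The set $T$ is closed.* Let $t\in\overline T$. By Lemma 5.1, $R_t\subset\overline\Omega$. The line of $R_t$ meets both $a^2$ and $c^2$, so it is not a ruling. By Lemma 4.1, $R_t$ contains no regular point. Thus $R_t-\Omega$ is a finite set of singular points.

Both endpoints of $R_t$ lie in $\Sigma$, so Lemma 5.1 shows that each component of $R_t\cap\Omega$ is a leaf. A point of $R_t-\Omega$ would then be a singular endpoint of a leaf, which $(*)$ forbids. So $R_t\subset\Omega$ and $t\in T$.

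Since $0\in T$, it follows that $R_1$ is a leaf. Both of its endpoints lie in $c^3$, so $R_1\subset\Omega\cap c^3=C_c$. The regular point $v\in c^2$ then lies in $\overline{C_c}$, contradicting Lemma 2.3(2).

**Case 2.** *Every endpoint of every leaf is singular.*

Choose $z\notin E$, and consider the connected set
$$Z=\{\tau(z,x,y)\mid (z,x,y)\in\partial\Gamma^{(3)+}\}\subset\Omega.$$
Let $p\in Z$, and suppose the leaf through $p$ has two endpoints. Then $L(p)$ is a secant. The only secant through $p$ passes through $z^1$, so by Proposition 3.1 the point $z^1$ is one of the two endpoints. This contradicts $z\notin E$.

The leaf through each $p\in Z$ is therefore a once-punctured line, and $L(p)\cap\Sigma$ is a single point $h(p)^1$ with $h(p)\in E$. Since $L$ is continuous and $\Sigma$ is compact, $h:Z\to E$ is continuous. Since $Z$ is connected and $E$ has empty interior, $h$ is constant. Its value $x$ is different from $z$.

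Choose $y$ with $(z,x,y)\in\partial\Gamma^{(3)+}$, and let $p=\tau(z,x,y)\in Z\cap x^3$. The line $L(p)$ contains $p$ and $x^1$, so it lies in $x^3$. Thus the properly convex domain $C_x=\Omega\cap x^3$ contains a once-punctured line, which is impossible. ∎

**5.3. The Exactly Two Theorem.** Assume now that $\mathcal G$ is $\rho(\Gamma)$-invariant.

**Lemma 5.3** (Periodic Leaves). *Let $\gamma\neq e$, and put $x=\gamma^-$ and $y=\gamma^+$. If $x\in E$, then one of $\mathcal G_{\rm p}(x,y)$, $\mathcal G_{\rm p}(y,x)$, $\mathcal G_{\rm t}(x,y)$, $\mathcal G_{\rm t}(y,x)$ is a leaf of $\mathcal G$.*

*Proof.* By Theorem 2.1(3), applied to $\gamma$ and $\gamma^{-1}$, the eigenlines of $g=\rho(\gamma)$ in order of decreasing modulus are
$$e_1=y^1,\qquad e_2=q(y,x),\qquad e_3=q(x,y),\qquad e_4=x^1.$$
Under iteration of $g$, points outside $x^3$ tend to $e_1$, points of $x^3-x^2$ tend to $e_2$, and points of $x^2-\{x^1\}$ tend to $e_3$.

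Take a leaf $\ell$ with an endpoint $m\in x^2$, a point $p\in\ell$, and a closed segment $[m,p]\subset\overline\ell$.

- If $m$ is regular, then $p\notin x^3$, since otherwise $\ell\subset C_x$ and $m\in\overline{C_x}$. So $(g^nm,g^np)\to(e_3,e_1)$.
- If $m=x^1$, then, as $p\notin x^2$, the pairs $(g^nm,g^np)$ tend to $(e_4,e_1)$ or to $(e_4,e_2)$.

A subsequence of $g^n[m,p]$ thus converges to a closed segment $s$ whose endpoints are one of these three pairs.

The line of $s$ meets $\Sigma$ only at the endpoints of $s$. For $e_1\oplus e_4$ this is Proposition 3.1. For $e_1\oplus e_3\subset y^3$ and $e_2\oplus e_4\subset x^3$ it follows from Lemma 2.3(1) and strict convexity. By invariance and Lemma 5.1, the interior of $s$ lies in $\overline\Omega-\Sigma=\Omega$ and is a leaf of $\mathcal G$. Finally, the components of the intersections of these three lines with $\Omega$ are exactly the four segments in the statement. ∎

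*Proof of Theorem A.* The second assertion was proved in §4.2. By §2.3 and §3, $\mathcal G_{\rm pcf}$ and $\mathcal G_{\rm tcf}$ are distinct invariant foliations by properly embedded segments. Suppose that $\mathcal G$ is a third.

Let $\Lambda_{\rm p}$ be the set of $(x,z)\in\partial\Gamma^{(2)}$ for which $\mathcal G_{\rm p}(x,z)$ is a leaf of $\mathcal G$, and define $\Lambda_{\rm t}$ in the same way using $\mathcal G_{\rm t}(x,z)$. Both sets are $\Gamma$-invariant. They are closed, because the common leaves of two foliations by properly embedded segments fill the closed set on which their maps $L$ agree. Neither is all of $\partial\Gamma^{(2)}$, since $\mathcal G\neq\mathcal G_{\rm pcf},\mathcal G_{\rm tcf}$. By §2.1, both are nowhere dense.

Let $\Lambda$ be the union of $\Lambda_{\rm p}$, $\Lambda_{\rm t}$ and their images under $(x,z)\mapsto(z,x)$. It is closed and nowhere dense. By Theorem B, $E$ contains an open interval $I$. The set $\{(x,z)\in\partial\Gamma^{(2)}\mid x\in I\}-\Lambda$ is open and nonempty, so it contains a pair $(\gamma^-,\gamma^+)$. But $\gamma^-\in E$, so Lemma 5.3 gives $(\gamma^-,\gamma^+)\in\Lambda$. This contradiction completes the proof. ∎
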